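# A Note on the Potentials Reducible by Time-Dependent Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs of analytic time-independent potentials whose Schrödinger equations are related by a change of space and time variables combined with a reversible differential substitution of any order. Reversibility is automatic for real potentials and real changes of variables. Unless the change of variables is a constant scaling and shift, both potentials are Darboux partners of a radial oscillator or of one of its limiting forms, with the same angular momentum up to integer shifts and reflection. In particular, the Coulomb and Morse potentials cannot be reduced in this way to anything but their own supersymmetric partners. This answers, for transformations of finite order, a question raised by Efthimiou.

---

Changes of variables that mix position and time have been used in quantum mechanics at least since Niederer mapped the oscillator onto the free particle [1]. Efthimiou [2] combined such a change with the supersymmetric recursion of Das and Huang [3] and derived the propagator of the radial oscillator with integer angular momentum. He then asked whether every exactly soluble potential can be reduced to a simpler one by time-dependent transformations. Propagators of many supersymmetric partners have been computed since [4, 5], but examples do not tell us where the method stops. Our aim is to find its exact reach.

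We set $\hbar=2m=1$, $\partial=\partial_x$ and $H_V=-\partial^2+V$. Potentials are analytic and may be complex. We work locally, with functions holomorphic near a generic base point, and shrink neighbourhoods when necessary.

A *transformation* from $V(x)$ to $W(y)$ is an invertible change of variables $(x,t)\mapsto(y,\tau)$ together with a formula
$$
\Phi(y,\tau)=\sum_{k=0}^{n}a_k(x,t)\,\partial^k\Psi(x,t),\qquad a_n\neq0, \tag{1}
$$
which takes every solution of $i\Psi_t=H_V\Psi$ to a solution of $i\Phi_\tau=H_W\Phi$. Time derivatives of $\Psi$ can be eliminated, so allowing them adds nothing. We say that $V$ and $W$ are *linked* if there is also a transformation from $W$ to $V$ over the inverse change of variables. We shall see that this second transformation always exists when the potentials and the change of variables are real. Links can be composed, and each step used in [2] comes from a link. A change of variables is *trivial* if $y=(x-b)/\rho$ and $\tau=t/\rho^2+\text{const}$, with constant $\rho$ and $b$.

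We write $V\sim W$, and speak of *Darboux equivalence*, if
$$
(H_W+e)B=BH_V \tag{2}
$$
for some constant $e$ and some time-independent differential operator $B\ne0$. This means that $W$ arises from $V$ by finitely many ordinary supersymmetric steps, possibly complex or confluent. The formal transpose $B^T$ reverses the relation. Let $\mathcal O_\nu$ be the set of potentials Darboux equivalent to
$$
a(x-x_0)^2+\frac{\nu^2-\frac14}{(x-x_0)^2} \tag{3}
$$
for some $a,x_0\in\mathbb C$. For $\nu\in\frac12+\mathbb Z$ we also include those Darboux equivalent to a linear potential. The result to be derived is the following.

**Theorem.** *Let $V$ and $W$ be linked.*

*(i) If the change of variables is trivial, then $W(y)\sim\rho^2V(\rho y+b)$.*

*(ii) If it is not trivial, then $V$ and $W$ belong to the same class $\mathcal O_\nu$.*

*Conversely, any two members of $\mathcal O_\nu$ are linked, and one point transformation between two stationary Darboux transformations suffices. The classes $\mathcal O_\nu$ and $\mathcal O_{\nu'}$ coincide if $\nu'\in\pm\nu+\mathbb Z$ and are disjoint otherwise.*

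The case $n=0$ is essentially the classification of potentials with extra Lie symmetries [6]. Time-dependent Darboux transformations were studied in [7, 8]. The closest earlier results are those of Finkel, González-López, Kamran and Rodríguez [9] and of Cannata, Ioffe, Junker and Nishnianidze [10]. They show that a first-order transformation between real potentials is a stationary one up to point transformations. This does not extend by induction, because the factors of a higher-order operator may pass through complex potentials. For $n=2$, only particular solutions were found in [10], and these already involve Painlevé transcendents. To our knowledge no classification for arbitrary $n$ has been given. We assume nothing about rationality, growth or spectrum.

We begin with the form of the change of variables. A nonzero differential operator in $x$ cannot annihilate all solutions $e^{-iEt}\psi_E(x)$. We may therefore substitute (1) in the equation for $\Phi$, eliminate time derivatives and compare coefficients. The coefficient of $\partial^{n+4}\Psi$ gives $\partial t/\partial y=0$. That of $\partial^{n+2}\Psi$ then gives $(\partial x/\partial y)^2=dt/d\tau$. Hence
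$$
y=\frac{x-b(t)}{\rho(t)},\qquad \frac{d\tau}{dt}=\frac1{\rho(t)^2}. \tag{4}
$$
Make the standard phase transformation (see [9])
$$
\Theta=\rho^{-1/2}e^{i\chi}\Phi,\qquad 
\chi=\frac{\dot\rho}{4\rho}(x-b)^2+\frac{\dot b}{2}(x-b)+\frac14\int\dot b^2dt .
$$
The equation for $\Phi$ becomes $i\Theta_t=H_U\Theta$, where
$$
U(x,t)=\frac{W(y)}{\rho^2}-\frac{\ddot\rho}{4\rho}(x-b)^2-\frac{\ddot b}{2}(x-b). \tag{5}
$$
The Hamiltonian $H_W$ becomes the operator
$$
K=-\rho^2\partial^2+2i\rho^2\chi_x\,\partial+\dots, \tag{6}
$$
which maps solutions $\Theta$ to solutions. Writing $H=H_V$, a link is now a pair of nonzero differential operators with
$$
iA_t=H_UA-AH,\qquad i\tilde A_t=H\tilde A-\tilde AH_U. \tag{7}
$$
The highest terms of (7) show that their leading coefficients depend on $t$ only. In the real case $U$ is real, and we may take $\tilde A=A^\dagger$, as promised.

Next we collect three tools. The first is essentially known [11], but we need its explicit bound.

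**(A)** *For time-independent $V$ and $W$, the differential operators $S$ of order at most $m$ with $iS_t=H_WS-SH_V$ form a space of dimension at most $(m+1)(m+2)/2$.*

Indeed, for $S=\sum c_j(x,t)\partial^j$ the equation reads
$$
2c_{j-1}'=-i\dot c_j-c_j''+(W-V)c_j-\sum_{l\ge1}\binom{j+l}{l}V^{(l)}c_{j+l},\qquad 0\le j\le m+1, \tag{8}
$$
with $c_j=0$ outside $0\le j\le m$. Put $z_k(t)=c_k(x_*,t)$, where $x_*$ is the base point. The equations with $j\geq1$ determine all $c_j$ from the $z_k$. The remaining one takes the form
$$
\sum_{k=0}^m\frac{[-i(x-x_*)/2]^k}{k!}\,z_k^{(k+1)}(t)=\sum_{0\le l\le k\le m}\varphi_{kl}(x)\,z_k^{(l)}(t).
$$
Its first $m+1$ Taylor coefficients at $x_*$ form a linear system of ordinary differential equations, solved for the $z_k^{(k+1)}$. The total order of this system is $(m+1)(m+2)/2$, which proves (A).

The operator $\partial_t$ acts on this finite-dimensional space. Every $S$ is therefore an *exponential polynomial*, that is, a finite sum of terms $e^{i\lambda t}t^pS_{\lambda,p}(x,\partial)$. Its component of each frequency $\lambda$ solves the same equation. An eigenvector of $\partial_t$ gives a relation (2). After rescaling $W$, this proves part (i) of the theorem, with $\operatorname{ord}B\le n$.

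For $W=V$ we call $S$ a *symmetry*. Symmetries form an algebra without zero divisors. A symmetry $e^{i\lambda t}L$ with $\lambda\ne0$ is the same thing as a *ladder operator*, $[H,L]=-\lambda L$, familiar from the dressing chain [12]. The time-independent symmetries form the centralizer $\mathcal C$ of $H$.

We use the classical description of $\mathcal C$ [13]. It is commutative, and it is either $\mathbb C[H]$ or $\mathbb C[H]\oplus Q\,\mathbb C[H]$, where $Q$ has odd order and $Q^2=R(H)$ for a polynomial $R$ of odd degree. In the second case $V$ is called *finite-gap*. This property and the existence of a ladder operator are both preserved by Darboux equivalence, as the map $S\mapsto B^TSB$ shows. Inverses of operators will be taken in the skew field of formal pseudodifferential operators.

**(B)** *If $H$ has a ladder operator, then $V$ is not finite-gap and no symmetry contains a positive power of $t$.*

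Suppose first that $Q$ exists. Both $L^TL$ and $L^TQL$ lie in $\mathcal C$, so $L^{-1}QL$ lies in the fraction field of $\mathcal C$. Its square is $R(H-\lambda)$. Since $R$ has odd degree, $R(E-\lambda)/R(E)$ must be the square of a rational function. The roots of $R$ of odd multiplicity then form a nonempty finite set invariant under a shift by $\lambda$, which is absurd.

Suppose next that a positive power of $t$ occurs. By differentiating in $t$ we obtain a symmetry $T=e^{i\mu t}(tT_1+T_0)$ with $T_1\neq0$. The products $H^j(e^{i\lambda t}L)^kT^l$ are linearly independent: the degree in $t$ determines $l$, the frequency then determines $k$, and the order of the top coefficient in $t$ determines $j$. The number of them with order at most $m$ grows like $m^3$, contradicting (A).

**(C)** *Let $X$ be a time-independent pseudodifferential operator. Suppose there is a differential operator $P\neq0$ such that $Pw$ is differential for every word $w$ in $H$ and $X$. Then there is a monic differential operator $B$ such that $BHB^{-1}=H_Y$, with $Y\sim V$, and $BXB^{-1}$ is differential.*

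To see this, let $\mathcal D$ be the ring of differential operators with meromorphic coefficients. The left ideal generated by all $Pw$ is principal, say $\mathcal DB$ with $B$ monic. It is stable under right multiplication by $H$ and by $X$. Hence $BH$ and $BX$ lie in $\mathcal DB$, and both conjugates are differential. Since $B$ is monic, $BHB^{-1}$ has the form $-\partial^2+Y$.

We now take a link with a nontrivial change of variables, and show that $V$ lies in some $\mathcal O_\nu$. If $\rho$ is not constant, put $u=\rho^2$. If it is constant, rescale $W$ so that $\rho=1$, and put $u=\dot b\neq0$. The operators
$$
S_k=\tilde AK^kA,\qquad k=0,1,2,\dots \tag{9}
$$
are symmetries of $H$. Let $N$ be the order of $S_0$ and $f(t)$ its leading coefficient. Then $S_k$ has order $N+2k$ and leading coefficient $(-1)^kf\rho^{2k}$.

When $\rho=1$, the operation $A\mapsto KA-AH$ preserves the first equation in (7). By (6) it raises the order by one and multiplies the leading coefficient by $i\dot b$. Applying it $k$ times and multiplying by $\tilde A$ gives a symmetry $S_k'$ of order $N+k$ with leading coefficient $f(i\dot b)^k$.

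In either case $fu^k$ is, up to a constant factor, the leading coefficient of a linear combination of the $S_jH^{k-j}$, $j\le k$. In particular it is an exponential polynomial.

It follows that *$u$ is itself an exponential polynomial*. Indeed, let $\Gamma$ be the group generated by the frequencies of $f$ and $fu$. The exponential polynomials with frequencies in $\Gamma$ form a Laurent polynomial ring over $\mathbb C[t]$, which has unique factorization. Splitting the identity $f^{k-1}(fu^k)=(fu)^k$ into cosets of $\Gamma$ shows that every $fu^k$ is in this ring. So all powers of the denominator of $u$ divide $f$, and that denominator is a unit.

We also need the leading terms of the $S_k$ in time. Fix a total order on $\mathbb C$ compatible with addition. For a symmetry $S\ne0$, select its largest frequency $\lambda$ and then the largest power $t^p$ occurring with it. Write $\hat S=S_{\lambda,p}$. Under multiplication of symmetries, $\hat S$ is multiplicative and $(\lambda,p)$ is additive. Moreover $[H,\hat S]=-\lambda\hat S$.

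There are nonzero symmetries $P_1,P_2$ with $S_0P_1=S_1P_2$. Otherwise the dimension in (A) would at least double whenever $m$ increases by $N+2$. Cancelling $\tilde A$ gives $AP_1=KAP_2$, and therefore $S_kP_1=S_{k+1}P_2$ for all $k$. With $X=\hat P_1\hat P_2^{-1}$ we obtain
$$
\hat S_k=\hat S_0X^k,\qquad (\lambda_k,p_k)=(\lambda_0,p_0)+k(\lambda,p),\qquad [H,X]=-\lambda X, \tag{10}
$$
where $(\lambda_k,p_k)$ belongs to $S_k$, and $\lambda\in\mathbb C$, $p\in\mathbb Z$ are fixed. Since $\operatorname{ord}\hat S_k\le N+2k$ for all $k$, we have $\operatorname{ord}X\le2$.

Suppose first that **$u$ is not a polynomial**, so that it has a frequency $\mu\neq0$. Order the numbers $z\in\mathbb C$ by $\operatorname{Re}(z/\mu)$, and then by $\operatorname{Im}(z/\mu)$. For the largest frequency $z$ of $fu^k$, the quantity $\operatorname{Re}(z/\mu)$ tends to infinity with $k$. This frequency occurs in one of $S_0,\dots,S_k$, so $\lambda\neq0$ in (10).

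Every word in $H$ and $X$ equals a power of $X$ times a polynomial in $H$. Thus (C) applies with $P=\hat S_0$, and gives $Y\sim V$ with a ladder operator of order at most two. Write this operator as $\alpha H_Y+v(x)\partial+w(x)$, with $\alpha$ constant. The ladder relation is
$$
2v'=-\lambda\alpha,\qquad 2w'=\lambda v,\qquad vY'+w''=\lambda(\alpha Y+w).
$$
Up to an additive constant its solutions are
$$
Y=\frac{\lambda^2}{4}(x-x_0)^2\quad(\alpha=0),\qquad 
Y=\frac{\lambda^2}{16}(x-x_0)^2+\frac{g}{(x-x_0)^2}\quad(\alpha\ne0).
$$
Both are of the form (3). Note for later use that $H$ has a ladder operator in this case.

Suppose from now on that **$u$ is a polynomial**. Then $H$ has no ladder operator. If it had one, (B) would forbid powers of $t$ in $fu$, so $\rho=1$ and $\dot b$ would be a nonzero constant. Take a frequency of $f$. The corresponding coefficients $L_0$ and $L_1$ of $S_0'$ and $S_1'$ have orders $N$ and $N+1$. So $L_0^TL_1$ is an element of $\mathcal C$ of odd order, again contradicting (B). Consequently all symmetries are polynomials in $t$.

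Let us dispose of the **finite-gap** potentials. Write $R=R_1^2R_0$ with $R_0$ square-free, and apply (C) to $R_1(H)^{-1}Q$, with $P=R_1(H)$. After replacing $V$ by a Darboux equivalent potential, which does not affect the change of variables, we may assume that $R$ is square-free. Then $\mathcal C=\mathbb C[H,Q]$ is integrally closed. If $Q$ has order one, $V$ is constant and we are done. We show that $\operatorname{ord}Q\ge3$ is impossible.

Let $S$ be a symmetry of degree $l$ in $t$, and put
$$
\gamma_j=(\operatorname{ad}Q)^j(\operatorname{ad}H)^{l-j}\,S|_{t=0},\qquad 0\le j\le l .
$$
Then $\gamma_0$ is a nonzero multiple of $\hat S\in\mathcal C$. For $j<l$ there is an operator $T$ with $[H,T]=\gamma_j$ and $[Q,T]=\gamma_{j+1}$. Since $[H,\gamma_{j+1}]=[Q,\gamma_j]$, all $\gamma_j$ lie in $\mathcal C$ by induction. Commuting $Q^2=R(H)$ with $T$ gives $2Q\gamma_{j+1}=R'(H)\gamma_j$. Now $Q$ and $R'(H)$ generate the unit ideal of $\mathcal C$, so $Q^l$ divides $\gamma_0$. Hence
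$$
\operatorname{ord}S\ \ge\ 3\deg_tS. \tag{11}
$$

Keep $\tilde A$ fixed, and choose the nonzero solution $A$ of (7) for which $\deg_t(\tilde AA)$ is least. By (10) and (11), $0\le p_0+kp\le(N+2k)/3$ for all $k$. Since $p$ is an integer, $p=0$. Also $\hat S_0X^k\in\mathcal C$ for all $k$, so $X$ is integral over $\mathcal C$, and therefore $X\in\mathcal C$.

The operator $KA-AX$ solves the first equation in (7). In $\tilde A(KA-AX)=S_1-S_0X$ the terms of degree $p_0$ cancel. By minimality, $KA=AX$. Thus $X$ has order two and equals $\alpha H+\text{const}$. Comparing the two highest coefficients with the help of (6), we find $\rho^2=\alpha$ and $\chi_x=0$. The change of variables is then trivial, a contradiction.

There remains the case in which **$\mathcal C=\mathbb C[H]$ and there is no ladder operator**. We first use the link to produce a continuous family of stationary equivalences.

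**(D)** *For one of the two families*
$$
V^s(x)=V(x+s),\qquad V^s(x)=e^{2s}V\big(x_0+e^s(x-x_0)\big), \tag{12}
$$
*we have $V\sim V^s$ for all small $s\in\mathbb C$, through operators of bounded order.*

Let $\rho=1$, so that $b$ is a nonconstant polynomial. Pass from $V$ to $W$, shift the time by $s$, return to $V$, and shift the time back. This links $V$ to itself over
$$
(x,t)\mapsto\big(x+b(t+s)-b(t),\,t\big),
$$
with orders independent of $s$. Apply this operation $\deg b$ times, keeping all shifts but the last fixed, small and nonzero. We obtain links over all small translations, and part (i) gives (D).

Now let $u=\rho^2$ have degree $q\ge1$. For the reverse link the corresponding function is $\tilde u(\tau)=1/u(t)$. It is an exponential polynomial in $\tau$, hence entire. If $q\ge2$, continue $\tau=\int dt/u$ along a ray to $t=\infty$. Then $\tau-\tau_\infty$ behaves like $t^{1-q}$, while $\tilde u$ behaves like $t^{-q}$. So $\tilde u$ has a zero of order $q/(q-1)$, which forces $q=2$.

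Thus $q\le2$, and the shift $\tau\mapsto\tau+\sigma$ acts on $t$ by a Möbius map $M_\sigma$. Passing to $W$, shifting and returning links $V$ to itself with time map $M_\sigma$. These links have bounded orders, and their changes of variables are analytic in $\sigma$ and equal to the identity at $\sigma=0$.

We want such a family with affine time maps whose slope varies with $\sigma$. For $q=1$ the maps $M_\sigma$ already have this property. For $q=2$, fix a small $h\neq0$ and consider
$$
t\mapsto M_{\sigma'}\big(M_\sigma(t)+h\big)-h .
$$
Since $\tau$ is a local coordinate at $t=\infty$, we can choose $\sigma'$ analytically in $\sigma$, with $\sigma'(0)=0$, so that this map fixes $\infty$. It is then affine. Its multiplier at $\infty$ is $u(t_\sigma)/u(t_\sigma+h)$, where $t_\sigma=M_\sigma(\infty)$, and this is not constant in $\sigma$.

By (4), the links just constructed have $\rho$ independent of $t$. If one of them has nonconstant $b$, then $b$ is a polynomial because $H$ has no ladder operator, and the argument for $\rho=1$ applies. Otherwise they act on $x$ by an analytic family of affine maps with varying slope. If these maps commute, they have a common fixed point $x_0$ and, by the open mapping theorem, include all dilations about $x_0$ close to the identity. If they do not commute, their commutators include all small translations. In both cases part (i) gives (D).

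We now show that the Darboux class of $V$ contains a potential that is invariant under (12) up to constants. The argument is modelled on the fixed-point theorem for bounded actions on trees [14].

Fix a disc in which $V$ is holomorphic. Let $\mathcal K$ be the set of potentials Darboux equivalent to $V$, taken modulo constants. They and their intertwiners are meromorphic in the disc, because the kernel of $B$ in (2) is annihilated by a polynomial in $H$. None of them is finite-gap or has a ladder operator.

Call an intertwiner $B$ from $Y$ to $Z$ *reduced* if it annihilates no whole eigenspace $\ker(H_Y-E)$. Equivalently, it has no right factor $H_Y-E$. The transpose of a reduced operator is reduced.

If $B$ and $B'$ both lead from $Y$ to $Z$, their energy shifts agree, since otherwise $B^TB'$ would be a ladder operator. So $B^TB'$ and $B^TB$ are polynomials in $H_Y$. It follows that $B'F(H_Y)=BG(H_Y)$ for some coprime polynomials $F,G$. If both operators are reduced, $F$ and $G$ can have no roots. The reduced intertwiner is therefore unique up to a constant factor and has the least possible order. This order $d(Y,Z)$ is an integer-valued metric on $\mathcal K$.

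Let $B_1,B_2$ be reduced intertwiners from $Z$ to $Y_1,Y_2$, and suppose that they annihilate no common eigenfunction of $H_Z$. Then
$$
d(Y_1,Y_2)=d(Y_1,Z)+d(Z,Y_2). \tag{13}
$$
To prove this we check that $B_2B_1^T$ is reduced. If $B_1^T$ is injective on an eigenspace of $H_{Y_1}$, the image is a whole eigenspace of $H_Z$, which $B_2$ does not annihilate. Otherwise the image is a line. In that case $B_1B_1^T$, being a polynomial in $H_{Y_1}$, vanishes on the eigenspace. The line thus lies in $\ker B_1$, and so it is not in $\ker B_2$.

Now take a bounded sequence $Y_j$ in $\mathcal K$. Choose $Z\in\mathcal K$ and an infinite subsequence on which $d(Z,Y_j)=\kappa$ is constant, with $\kappa$ as small as possible. Along this subsequence, every $\tilde Y\in\mathcal K$ satisfies
$$
d(\tilde Y,Y_j)=d(\tilde Y,Z)+\kappa\qquad\text{for all large }j. \tag{14}
$$
Indeed, the reduced intertwiner from $Z$ to $\tilde Y$ annihilates only finitely many lines of eigenfunctions. If (14) failed infinitely often, then by (13) one such eigenfunction $\psi$ would be annihilated by infinitely many of the reduced intertwiners from $Z$ to $Y_j$. Removing their common right factor $\partial-\psi'/\psi$ would lower $\kappa$.

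By (D), the maps $Y\mapsto Y^s$ act on $\mathcal K$ by isometries for small $s$, and
$$
m(Y)=\limsup_{s\to0}d(Y,Y^s)
$$
is a finite integer. Choose $Y$ with $m(Y)$ least. Apply the preceding construction to $Y_j=Y^{s_j}$, where $0\ne s_j\to0$. For a small $s$, take $j$ large and then $i$ large. Two applications of (14) give
$$
d(Y_j^s,Y_i)=d(Y_j^s,Z)+\kappa=d(Z,Z^s)+2\kappa .
$$
The left side equals $d(Y,Y^{s+s_j-s_i})$, which is at most $m(Y)$. Hence $m(Z)\le m(Y)-2\kappa$, and minimality forces $\kappa=0$.

All the $Y^{s_j}$ in the subsequence therefore differ by constants, and letting $j\to\infty$ shows that each differs from $Y$ by a constant. Dividing $Y^{s_j}-Y$ by $s_j$ and passing to the limit, we find
$$
Y'=\text{const}\qquad\text{or}\qquad (x-x_0)Y'+2Y=\text{const}.
$$
So $Y$ is linear or, up to a constant, an inverse square. This completes the proof that $V$ lies in some $\mathcal O_\nu$. By symmetry $W$ lies in some $\mathcal O_{\nu'}$.

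The converse follows from (5). The choice $b=x_0$, $\rho=\cos(2\sqrt a\,t)$ links (3) to $(\nu^2-\frac14)/y^2$; this is the substitution used in [2]. The choice $\rho=1$ with $b$ quadratic, together with a phase depending on $t$, links a linear potential to zero. The operator $\partial-(\nu+\frac12)/(x-x_0)+\sqrt a\,(x-x_0)$ raises $\nu$ by one in (3). Hence $\mathcal O_\nu=\mathcal O_{\nu+1}=\mathcal O_{-\nu}$, and any two members of this class are linked in the way stated.

To finish, we must show that $\nu'\in\pm\nu+\mathbb Z$ whenever a member of $\mathcal O_\nu$ is linked to a member of $\mathcal O_{\nu'}$. We use one more observation.

**(E)** *If $V\sim W$ and both are meromorphic in $\mathbb C$, then $W-V$ has no residues, and the two stationary equations have conjugate monodromy at generic corresponding energies.*

Take the monic $B$ of least order in (2). By (8) its coefficients are found by quadratures, so it can be continued along any path avoiding the poles. It is unique, since the difference of two such operators would have lower order. It is therefore single-valued. Its second coefficient has derivative $(W+e-V)/2$, which proves the first assertion. For all but finitely many energies $B$ is an isomorphism of eigenspaces, which proves the second.

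By the converse just proved, we may assume that the linked potentials are $V=(\nu^2-\frac14)/x^2$ and $W=(\nu'^2-\frac14)/y^2$. Neither has a ladder operator, for its dilates would give infinitely many frequencies at a fixed order, contrary to (A).

If $\rho$ is not constant, both $u$ and $\tilde u$ are therefore polynomials, and $\tau$ is an algebraic function of $t$. Since $\tau=\int dt/u$ and $\deg u\le2$, the function $\rho$ must be linear in $t$. By (5), the change of variables with this $\rho$ and with $b=0$ links $W$ to itself. Composing with its inverse, we may assume $\rho=1$. The same is achieved by rescaling if $\rho$ is constant.

If $b$ is constant, then $V(x)\sim W(x-b)$. If not, $b$ is a polynomial, and the first step in the proof of (D) makes each of $V$ and $W$ Darboux equivalent to its small translates. The monodromy of $H_V$ at the origin has eigenvalues $-e^{\pm2\pi i\nu}$. So (E) gives $\cos2\pi\nu=\cos2\pi\nu'$ when $b=0$, and $\nu,\nu'\in\frac12+\mathbb Z$ in the other cases. The theorem is proved. ∎

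We can now return to the question of [2]. The theorem shows that *a time-independent potential is linked to the free particle if and only if it is Darboux equivalent to a polynomial of degree at most two.* By (E), a meromorphic member of any $\mathcal O_\nu$ has no residues and at most one pole with nontrivial monodromy. The first condition excludes the Coulomb potential $-\alpha/x+\ell(\ell+1)/x^2$ with $\alpha\ne0$. It also excludes the Eckart and Rosen–Morse potentials with a nonzero $\coth$, $\tanh$ or $\cot$ term. The second excludes the Pöschl–Teller potentials $\ell(\ell+1)/\sin^2x$ and $-\ell(\ell+1)/\cosh^2x$ with $\ell\notin\mathbb Z$.

The Morse potential $V=\alpha e^{-2x}+\beta e^{-x}$, $\alpha\neq0$, has trivial monodromy, so it could only lie in $\mathcal O_{1/2}$. Then (2) would hold with a polynomial $W$, and by (8) the coefficients of $B$ would be polynomials in $x$ and $e^{-x}$. The highest power of $e^{-x}$ in (2) would occur only in the product $B\circ\alpha e^{-2x}$, and could not cancel. Hence the Morse potential is excluded as well.

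Each of these soluble potentials is thus linked only to its own Darboux partners and their rescalings and translates. For transformations of finite order the answer to the question is negative. At the same time, the hybrid method of [2] turns out to be exhaustive: any two linked potentials can be joined using stationary supersymmetry and at most one point transformation.

It should be kept in mind that the theorem concerns the equations themselves; boundary conditions must still be matched when a propagator is transported. It does not cover the path-dependent time of Duru and Kleinert [15], which relates the Coulomb problem to an oscillator at fixed energy and is not of the form (1). We leave open whether reversibility can be dropped for complex potentials, or for diffusion equations, where the adjoint runs backwards in time.

**References**

[1] U. Niederer, Helv. Phys. Acta **46**, 191 (1973).

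[2] C. J. Efthimiou, *A Comment on the Propagator of the Radial Oscillator*, preprint CLNS-93/1206 (1993).

[3] A. Das and W.-J. Huang, Phys. Rev. D **41**, 3241 (1990).

[4] A. M. Pupasov, B. F. Samsonov and U. Günther, J. Phys. A **40**, 10557 (2007).

[5] A. M. Pupasov-Maksimov, arXiv:1502.01778; A. M. Pupasov-Maksimov and M. Silva Oliveira, arXiv:2512.16695.

[6] C. P. Boyer, Helv. Phys. Acta **47** (1974); A. G. Nikitin, arXiv:1706.04555.

[7] V. G. Bagrov and B. F. Samsonov, Phys. Lett. A **210**, 60 (1996).

[8] G. Bluman and V. Shtelen, J. Phys. A **29**, 4473 (1996).

[9] F. Finkel, A. González-López, N. Kamran and M. A. Rodríguez, arXiv:math-ph/9809013.

[10] F. Cannata, M. Ioffe, G. Junker and D. Nishnianidze, arXiv:quant-ph/9810033.

[11] A. G. Sergheyev, arXiv:math/9802124; A. G. Nikitin, arXiv:1603.01715.

[12] A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. **27**, 81 (1993).

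[13] J. L. Burchnall and T. W. Chaundy, Proc. London Math. Soc. **21**, 420 (1923); S. A. Amitsur, Pacific J. Math. **8**, 1 (1958).

[14] J.-P. Serre, *Trees* (Springer, 1980).

[15] I. H. Duru and H. Kleinert, Phys. Lett. B **84**, 185 (1979).
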